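# A short proof of the arctic curve theorem for touching paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco and Keating derived the arctic curve of touching lattice paths with arbitrary exit points by the heuristic tangent method. We give a short, rigorous and self-contained proof, for every exit profile. The probability that an independent random walk hits the paths is given by a Lagrange interpolation polynomial. Newton's formula then yields two monotone ratios, and these determine all tangent lines of the curve. The proof uses no correlation kernel, contour integral, saddle-point expansion or coupling.

## 1. The theorem

### The model

Fix integers $0=a_0\le a_1\le\dots\le a_n$. For $0\le i\le n$, path $i$ enters the vertex $(0,-i)$ from the west, takes unit east and north steps, and leaves $(a_i,0)$ to the north. The paths do not cross. They may share vertices and vertical edges, but not horizontal edges. We choose a configuration uniformly at random. This is the touching path model of [DK, §§2.3, 3].

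For $0\le j\le i\le n$, let $p_{i,j}$ be the abscissa at which path $i$ leaves the line $Y=-j$ to the north. On this line, path $j$ runs from the west boundary to $p_{j,j}$, and each path $i>j$ runs from $p_{i,j+1}$ to $p_{i,j}$. The rules say exactly that these intervals follow one another from left to right:

$$
p_{i,0}=a_i,\qquad p_{i-1,j}\le p_{i,j+1}\le p_{i,j}\quad(0\le j<i\le n). \tag{1}
$$

We call an integer array satisfying (1) a *pattern* with top row $(a_i)$. These are the Gelfand–Tsetlin patterns. Put $L_j=p_{j,j}$ and $R_j=p_{n,j}$, so that

$$
0=L_0\le L_1\le\dots\le L_n=R_n\le\dots\le R_1\le R_0=a_n. \tag{2}
$$

On the line $Y=-j$, every vertex to the right of $R_j$ is empty. Every vertex to the left of $L_j$ carries one straight horizontal path and nothing else. The vertices at $L_j$ and $R_j$ are of neither kind. So $R$ and $L$ are the exact boundaries of the south-east and south-west frozen regions. As in [DG, LZ], the arctic curve is the scaling limit of these boundaries.

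### Statement

Let $\alpha:[0,1]\to[0,\infty)$ be any nondecreasing function with $\alpha(0)=0$. Jumps and flat pieces are allowed. The exit points depend on $n$, and we assume only that

$$
a_{\lfloor nu\rfloor}/n\to\alpha(u)\quad\text{for } u=1 \text{ and for almost every } u\in[0,1]. \tag{3}
$$

Set $B=\alpha(1)+1$, $\bar\alpha=\int_0^1\alpha(u)\,du$ and $\delta(u)=\alpha(1)-\alpha(1-u)$. For $t\notin[0,B]$ define

$$
x_0(t)=\exp\Big(-\int_0^1\frac{du}{t-u-\alpha(u)}\Big),\qquad
x_1(t)=\exp\Big(-\int_0^1\frac{du}{t-u-\delta(u)}\Big).
$$

**Theorem.** There are continuous functions $r,\ell$ on $[0,1]$ such that

$$
\max_{0\le j\le n}\Big(\big|R_j/n-r(j/n)\big|+\big|L_j/n-\ell(j/n)\big|\Big)\to0\quad\text{in probability.}
$$

**(SE)** The curve $\{(r(y),-y):0\le y\le1\}$ consists of the arc

$$
X_{SE}(t)=t-1-\frac{x_0(t)(1-x_0(t))}{x_0'(t)},\qquad
Y_{SE}(t)=-\frac{(1-x_0(t))^2}{x_0'(t)},\qquad t\in[B,\infty],
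$$

and the straight segment, possibly a single point, from its end $t=B$ to the corner $(\alpha(1),0)$.

**(SW)** The curve $\{(\ell(y),-y):0\le y\le1\}$ consists of the arc

$$
X_{SW}(t)=\alpha(1)+1-t+\frac{x_1(t)(1-x_1(t))}{x_1'(t)},\qquad
Y_{SW}(t)=-\frac{(1-x_1(t))^2}{x_1'(t)},\qquad t\in[B,\infty],
$$

and the straight segment, possibly a single point, from its end $t=B$ to the corner $(0,0)$.

The values at $t=B$ and $t=\infty$ are limits. At $t=\infty$ both arcs end at $(\bar\alpha,-1)$.

This contains the main theorem of Di Francesco and Keating [DK, Theorem 3.2], in the form of a limit theorem. It also identifies the rest of the frozen boundary when an arc stops short of its corner. The inner branches created by gaps and the area-weighted model are separate results of [DK], and we do not treat them.

### Previous work

The derivation in [DK] slides the paths apart, introduces a dual family of paths, and invokes the formula of Di Francesco and Guitter [DG]. That formula comes from an LU decomposition, a saddle-point analysis of a contour integral, and the tangent method of Colomo and Sportiello [CS]. It assumes that a deterministic curve exists and that a displaced path leaves it tangentially. Debin, Granet and Ruelle [DGR] derive the tangency, assuming a deterministic curve that is unaffected by the displacement.

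Rigorous work on uniform Gelfand–Tsetlin patterns reaches the same curve, in shifted coordinates, through the determinantal correlation kernel. Petrov [P] treats polygonal boundary data. Duse and Metcalfe parametrize the edge for general data [DM1]. They prove Airy asymptotics there under mild regularity conditions [DM2], by a steepest descent analysis with twelve cases of contours. Bufetov and Gorin [BG] find the limiting empirical measure of each row from asymptotics of Schur functions, which alone does not locate the extreme entries.

For the six-vertex model, Aggarwal [A] justified the tangent method at the ice point. Liao and Zhang [LZ] recently treated a wide range of weights with domain-wall boundary conditions. They probe the outermost path with an independent random walk and analyse the Laplace transform of the contact threshold by orthogonal polynomials. They then use Gibbs resampling and comparison with free bridges. The papers [P, DM2, LZ] also describe fluctuations, which we do not.

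### What is new

The formulas are due to the authors above. The random walk probe, with a contact threshold of the form (4) below, appears in [LZ]. Our contribution is the proof, and mainly two observations:

- The threshold has an exact law given by Lagrange interpolation (Lemma 2).
- Both of its tails are bounded by ratios of one explicit product (Lemma 3).

The only asymptotic estimate then needed for this law is a Riemann sum. The existence of the curve and the tangency are both proved, and no result on tilings or patterns is quoted.

Besides Kolmogorov's maximal inequality, we use the following textbook facts on divided differences at distinct real nodes [dB]. They are symmetric in the nodes and satisfy
$$f[\dots,u']-f[\dots,u]=(u'-u)\,f[\dots,u,u'].$$
For smooth $f$, we have $f[b_0,\dots,b_k]=f^{(k)}(\theta)/k!$ for some real $\theta$. Finally, if $Q$ is the polynomial of degree at most $n$ that agrees with $f$ at $b_0,\dots,b_n$, then *Newton's formula* states that

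$$
Q(u)=\sum_{k=0}^n f[b_0,\dots,b_k]\prod_{i<k}(u-b_i),\qquad
f(u)-Q(u)=f[b_0,\dots,b_n,u]\prod_{i=0}^n(u-b_i).
$$

## 2. The probe

The first lemma is the classical determinant computation that counts patterns (compare [CLP]), with one column left free. Write $\nabla f(u)=f(u+1)-f(u)$. For integers $0\le b_0<\dots<b_k$, let

$$
D_f(b_0,\dots,b_k)=\det\Big[\tbinom{b_i}{0},\ \tbinom{b_i}{1},\ \dots,\ \tbinom{b_i}{k-1},\ f(b_i)\Big]_{i=0}^k .
$$

**Lemma 1.** $D_f(b_0,\dots,b_k)=\sum_p(\nabla^kf)(p_{k,k})$, where the sum is over patterns with top row $(b_i-i)_{i=0}^k$.

*Proof.* The case $k=0$ is trivial. For $k\ge1$, replace each row after the first by its difference with the preceding row, and expand along the first column. Now use
$$F(b_{i+1})-F(b_i)=\sum_{b_i\le b'<b_{i+1}}\nabla F(b'),\qquad \nabla\tbinom ud=\tbinom u{d-1}.$$
By multilinearity,

$$
D_f(b_0,\dots,b_k)=\sum_{b_i\le b'_i<b_{i+1}}D_{\nabla f}(b'_0,\dots,b'_{k-1}).
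$$

With $p_{i+1,1}=b_i'-i$, the range of summation is condition (1) for $j=0$. Induction finishes the proof. ∎

From now on $b_i=a_i+i$. Taking $k=n$ and $f(u)=\binom un$ shows that the number of configurations is $Z=\det\big[\binom{b_i}{d}\big]_{i,d=0}^n$.

Fix $x\in(0,1)$. Let $g_0,\dots,g_n$ be independent of each other and of the pattern, with $\mathbb P(g_j=k)=(1-x)x^k$ for $k\ge0$. Define

$$
T=n+1+\max_{0\le j\le n}\,(R_j+g_0+\dots+g_j). \tag{4}
$$

Let $f(u)=x^{-u}$, and let $Q$ be the polynomial of degree at most $n$ that agrees with $f$ at $b_0,\dots,b_n$.

**Lemma 2.** For every integer $m>b_n$, we have $\mathbb P(T>m)=x^mQ(m)$.

*Proof.* Add one more path by setting $p_{n+1,0}=m-n-1$ and $p_{n+1,j+1}=p_{n+1,j}-g_j$ for $0\le j\le n$. The enlarged array is a pattern if and only if $R_j\le p_{n+1,j+1}$ for all $j$, that is, if and only if $T\le m$.

Each pattern with top row $(a_0,\dots,a_n,m-n-1)$ arises from exactly one choice of the original pattern and of $(g_j)$. If its bottom entry is $v=p_{n+1,n+1}$, this choice has probability

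$$
Z^{-1}(1-x)^{n+1}x^{\,m-n-1-v}=Z^{-1}x^m\,(\nabla^{n+1}f)(v).
$$

Lemma 1 therefore gives $\mathbb P(T\le m)=Z^{-1}x^mD_f(b_0,\dots,b_n,m)$.

The values of $Q$ form a linear combination of the first $n+1$ columns of this determinant, so we may replace $f$ by $f-Q$. The last column becomes $(0,\dots,0,f(m)-Q(m))$, and the remaining minor is $Z$. Hence

$$
\mathbb P(T\le m)=x^m\big(f(m)-Q(m)\big)=1-x^mQ(m).\qquad ∎
$$

**Lemma 3.** Let $h(m)=x^m\prod_{i=0}^n(m-b_i)$. For all integers $b_n<m<m'$,

$$
\mathbb P(T\le m)\le\frac{h(m)}{h(m')},\qquad \mathbb P(T>m')\le\frac{h(m')}{h(m)}.
$$

*Proof.* By Lemma 2 and Newton's formula,

$$
\frac{\mathbb P(T\le m)}{h(m)}=f[b_0,\dots,b_n,m],\qquad
\frac{\mathbb P(T>m)}{h(m)}=\sum_{k=0}^n\frac{f[b_0,\dots,b_k]}{(m-b_k)\cdots(m-b_n)}.
$$

All derivatives of $f$ are positive, so all its divided differences are positive. The second ratio therefore decreases in $m$. The first increases, because its increment from $m$ to $m'$ is $(m'-m)f[b_0,\dots,b_n,m,m']$. Compare each ratio at $m$ and $m'$, and use $\mathbb P(T\le m')\le1$ and $\mathbb P(T>m)\le1$. ∎

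## 3. Tangent lines and points of tangency

On $(B,\infty)$ we have $0<x_0<1$ and $x_0'>0$. Put

$$
c(t)=\frac{x_0(t)}{1-x_0(t)},\qquad \eta(t)=\frac1{c'(t)},\qquad \xi(t)=t-1-c(t)\eta(t).
$$

Since $c'=x_0'/(1-x_0)^2>0$, we have $\xi=X_{SE}$ and $\eta=-Y_{SE}$. Define

$$
M_n(t)=\frac1n\max_{0\le j\le n}\big(R_j+c(t)j\big),
$$

and let $J=J_n(t)$ be the smallest index that attains the maximum.

**Proposition 4.** For every $t>B$, the following limits hold in probability:

$$
M_n(t)\to t-1,\qquad J/n\to\eta(t),\qquad R_J/n\to\xi(t).
$$

Thus the rescaled outer path asymptotically stays to the left of the line $X=t-1+c(t)Y$, and touches it at $(X_{SE}(t),Y_{SE}(t))$.

*Proof.* Use the probe with $x=x_0(t)$. Fix $s>B$. Since $0\le b_i\le b_n$ and $b_n/n\to B$, assumption (3) and bounded convergence give

$$
\frac1n\log\frac{h(\lfloor ns\rfloor)}{n^{n+1}}\to H(s):=s\log x+\int_0^1\log\big(s-u-\alpha(u)\big)\,du .
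$$

Here $H'(s)=\log\big(x_0(t)/x_0(s)\big)$, so $H$ has its unique maximum at $s=t$. For $0<\varepsilon<t-B$, Lemma 3 yields

$$
\mathbb P\big(T\le n(t-\varepsilon)\big)\le e^{n(H(t-\varepsilon)-H(t))+o(n)},\qquad
\mathbb P\big(T>n(t+\varepsilon)\big)\le e^{n(H(t+\varepsilon)-H(t))+o(n)}.
$$

So $T/n\to t$ in probability. The $g_j$ have mean $c(t)$ and finite variance. By Kolmogorov's inequality, $\max_j|g_0+\dots+g_j-c(t)j|/n\to0$ in probability. Now (4) gives $M_n(t)\to t-1$.

Next, using the index $J=J_n(t)$ in the maximum that defines $M_n(s)$, we get

$$
M_n(s)\ge M_n(t)+\big(c(s)-c(t)\big)J_n(t)/n\qquad(s>B). \tag{5}
$$

For $B<s_-<t<s_+$ this gives

$$
\frac{M_n(t)-M_n(s_-)}{c(t)-c(s_-)}\le\frac Jn\le\frac{M_n(s_+)-M_n(t)}{c(s_+)-c(t)}.
$$

The two bounds converge in probability to $(s_\pm-t)/(c(s_\pm)-c(t))$, and these numbers tend to $1/c'(t)$ as $s_\pm\to t$. Hence $J/n\to\eta(t)$. Finally, $R_J/n=M_n(t)-c(t)J/n\to\xi(t)$. ∎

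## 4. Proof of the theorem

For $y\in[0,1]$ define

$$
\rho_n(y)=R_{\lfloor ny\rfloor}/n,\qquad r(y)=\inf_{t>B}\big(t-1-c(t)y\big).
$$

We write $o_P(1)$ for a term that tends to $0$ in probability.

**Step 1: the upper bound.** For every $t>B$ we have $0\le\rho_n(y)\le M_n(t)-c(t)\lfloor ny\rfloor/n$. By Proposition 4, $r(y)\ge0$ and

$$
\rho_n(y)\le r(y)+o_P(1). \tag{6}
$$

The function $r$ is finite, concave and upper semicontinuous on $[0,1]$, so it is continuous.

**Step 2: the graph of $r$.** Adding (5) to the same inequality with $s$ and $t$ exchanged shows that $J_n(t)$ is nondecreasing in $t$. Hence $\eta$ is nondecreasing. Let $\eta_*=\eta(B+)\ge0$.

Near $t=\infty$, the function $G=-\log x_0$ has the convergent expansion $G=t^{-1}+(\bar\alpha+\tfrac12)t^{-2}+\cdots$. Therefore

$$
c(t)=\frac1{e^{G}-1}=\frac1G-\frac12+O(G)=t-1-\bar\alpha+O(t^{-1}).
$$

This Laurent series can be differentiated, so $\eta(t)=1+O(t^{-2})$ and $\xi(t)\to\bar\alpha$. In particular, the range of the continuous function $\eta$ contains $(\eta_*,1)$ and lies in $[\eta_*,1]$.

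The derivative of $t-1-c(t)y$ with respect to $t$ is $1-y/\eta(t)$, which is nondecreasing. So for $y=\eta(t)$ the infimum defining $r(y)$ is attained at $t$, and for $y\le\eta_*$ it is approached as $t\downarrow B$. That is,

$$
r(\eta(t))=\xi(t)\quad(t>B),\qquad r(y)=\alpha(1)-c(B+)\,y\quad(0\le y\le\eta_*). \tag{7}
$$

By continuity of $r$, this proves the description (SE), including the existence of the end points, and shows that $r(1)=\bar\alpha$.

**Step 3: convergence along the arc.** If $y<\eta(t)$, then $\lfloor ny\rfloor\le J_n(t)$ with probability tending to $1$. By (2), Proposition 4 and (7), we get $\rho_n(y)\ge r(\eta(t))-o_P(1)$. Letting $\eta(t)$ decrease to $\max(y,\eta_*)$ gives

$$
\rho_n(y)\ge r\big(\max(y,\eta_*)\big)-o_P(1)\qquad(0\le y<1). \tag{8}
$$

With (6), this shows that $\rho_n(y)\to r(y)$ in probability for $\eta_*\le y<1$.

**Step 4: convergence along the segment.** This step is needed only if $\eta_*>0$. Let $0<j<n$. Given all the other entries of the pattern, $R_j$ is uniform on the integers between $\max(R_{j+1},p_{n-1,j-1})$ and $R_{j-1}$. Hence
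$$2\,\mathbb ER_j\ge\mathbb ER_{j-1}+\mathbb ER_{j+1},$$
so $j\mapsto\mathbb ER_j$ is concave. For $0\le y<y'<\eta_*$, concavity and (8) at $y'$ give

$$
\liminf_{n\to\infty}\mathbb E\rho_n(y)\ge\Big(1-\frac y{y'}\Big)\alpha(1)+\frac y{y'}\,r(\eta_*).
$$

By (7), the right side tends to $r(y)$ as $y'\uparrow\eta_*$. So the uniformly bounded variables $U_n=\rho_n(y)-r(y)$ satisfy $\liminf\mathbb EU_n\ge0$, while $\mathbb EU_n^+\to0$ by (6). It follows that $\mathbb E|U_n|=2\,\mathbb EU_n^+-\mathbb EU_n\to0$.

We now have $\rho_n(y)\to r(y)$ in probability for every $y\in[0,1)$.

**Step 5: the south-west boundary.** The reflection $p'_{i,j}=a_n-p_{n+j-i,\,j}$ is a bijection onto the patterns with top row $(a_n-a_{n-i})_i$, and $R'_j=a_n-L_j$. By monotonicity, (3) implies that $a_{i_n}/n\to\alpha(u)$ whenever $i_n/n$ tends to a continuity point $u\in(0,1)$ of $\alpha$. So the new top row satisfies (3) with $\delta$ in place of $\alpha$.

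Let $r_\delta$ be the function $r$ built from $\delta$, and put $\ell=\alpha(1)-r_\delta$. Steps 1–4 show that $L_{\lfloor ny\rfloor}/n\to\ell(y)$ in probability for $y<1$. Replacing $\alpha$ by $\delta$ replaces $x_0$ by $x_1$, so (SE) for $\delta$ is exactly (SW). Also $\ell(1)=\alpha(1)-\int_0^1\delta=\bar\alpha$.

**Step 6: uniformity.** By (2), $L_{\lfloor ny\rfloor}\le L_n=R_n\le R_{\lfloor ny\rfloor}$. Letting $y\uparrow1$ shows that $R_n/n\to\bar\alpha$ in probability, so both limits hold at $y=1$ too. The sequences $L$ and $R$ are monotone, and $\ell$ and $r$ are uniformly continuous. Convergence at the points of a sufficiently fine finite grid therefore gives uniform convergence in probability. ∎

## 5. Consequences

**The shear phenomenon.** The substitution $u\mapsto1-u$ gives $x_1(t)=1/x_0(s)$ with $s=B-t$, as stated in [DK, Theorem 3.2]. Hence $x_1'(t)=x_0'(s)/x_0(s)^2$. For $t>B$, that is for $s<0$, we obtain

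$$
X_{SW}(t)=s-\frac{1-x_0(s)}{x_0'(s)}=X_{SE}(s)+Y_{SE}(s)+1,\qquad Y_{SW}(t)=Y_{SE}(s).
$$

The south-west arc is thus the image of the analytic continuation of the south-east arc under $(X,Y)\mapsto(X+Y+1,Y)$. This shear fixes the bottom side $Y=-1$. We recover [DK, Remark 3.3], where the displayed formula omits the constant $1$.

**Non-intersecting paths.** Sliding path $i$ to the right by $i$ steps produces the model of [DG], up to reflection. It replaces $R_j$ by $R_j+n$ and $L_j$ by $L_j+j$. By the shear identity, both arcs become parts of the single curve $(X_{SE}+1,Y_{SE})$. So the formula of [DG] for the two outer branches, which [DK] take as input, also follows from the theorem.

**Multiple exits at a corner.** Suppose that $\alpha$ is constant near $1$. As $t\downarrow B$, the quantity $x_0(t)$ is of order $t-B$, and
$$x_0'(t)=x_0(t)\int_0^1\big(t-u-\alpha(u)\big)^{-2}du$$
is of order $1$. Hence $c(B+)=0$ and $\eta_*>0$, so the segment in (SE) is vertical and has positive length. The same holds for (SW) if $\alpha$ is constant near $0$. The frozen boundary therefore contains the vertical segments anticipated in [DK, §3.3].

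**Domain-wall boundary conditions.** For $a_i=i$ we have $x_0(t)=\sqrt{1-2/t}$. Then $\eta=4x_0/(1+x_0)^2$ and $\xi=1-2x_0^2/(1+x_0)^2$, which gives the two parabolic arcs

$$
r(y)=\frac y2+\sqrt{1-y},\qquad \ell(y)=1-r(y).
$$
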